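\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Singer}{The Singer Conjecture}
\newtheorem*{uTheorem}{Theorem}
\newtheorem*{StU}{$\mathbf U(n)$}
\newtheorem*{StIII}{$\mathbf{III}(2k+1)$}

\newcommand{\h}{\mathfrak h}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\III}{\mathbf{III}}

\title[A short proof of the Davis--Okun theorem]
{A short proof of the Davis--Okun vanishing theorem for right-angled Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davis and Okun proved the Singer Conjecture, in a strong form, for right-angled
Coxeter groups in dimensions at most $4$. We give an elementary proof of their
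theorem. Contracting an edge of a flag $2$--sphere adds one relator to its Coxeter
group, and this relator commutes with an infinite dihedral group. A count of
conjugacy classes then shows that the first $\ell^2$--Betti number is zero. The
argument uses no hyperbolic geometry, skew fields or branched covers. It also
proves the Charney--Davis inequality for flag $3$--spheres without any
$\ell^2$--homology.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\begin{Singer}
The universal cover of a closed aspherical $n$--manifold has no reduced
$\ell^2$--homology outside degree $n/2$.
\end{Singer}

Right-angled Coxeter groups supply many test cases. A finite flag complex $L$
determines such a group $W_L$, which acts on a contractible cube complex
$\Sigma_L$. We write $\beta_i(L)$ for the $\ell^2$--Betti numbers of this action.
When $S$ is a generalized homology $(n-1)$--sphere over $\mathbb Q$, or
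$GHS^{n-1}$, the complex $\Sigma_S$ is a rational homology $n$--manifold.
(Definitions are in Section~\ref{s:back}.) Our aim is a simple proof of the
following result of Davis and Okun \cite[Theorem 11.1.1]{DO}, which appears below
as Theorem~\ref{t:main}.

\begin{uTheorem}
Let $S$ be a flag $GHS^{n-1}$ with $n\le4$, and let $A$ be a full subcomplex. Then
\[
\beta_i(S)=0\ \text{ for } i\ne\tfrac n2,\qquad
\beta_i(A)=0\ \text{ for } i>\tfrac n2,\qquad
\beta_i(S,A)=0\ \text{ for } i>\tfrac{n+1}2 .
\]
\end{uTheorem}

The second assertion for odd $n$ and the third for even $n$ make up the statement
called $\bV(n)$ in \cite{DO}. The first implies the Charney--Davis Conjecture
\cite{CD} for flag $3$--spheres. We also prove the general reduction of Davis and
Okun \cite[Theorem 9.3.1]{DO}: a weak statement $\III(2k-1)$ implies $\bV(n)$ for
all $n\le2k$ (Theorem~\ref{t:weak}).

The difficulty is to show that $\beta_1(S)=0$ for a flag $2$--sphere $S$; the rest
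follows from exact sequences. Several approaches are known. Davis and Okun,
following Lott and L\"uck \cite{LL}, use Andreev's theorem on hyperbolic
polyhedra, Dodziuk's computation for hyperbolic space, and work of Cheeger and
Gromov on manifolds of finite volume. One can instead combine Agol's virtual
fibering theorem \cite{Ag} with L\"uck's theorem on mapping tori. Two recent
preprints prove much more by heavier means. Choi \cite{Ch} treats
$\mathbb F_2$--homology spheres of every dimension, using Hughes-free division
rings, Cohn's theory and Steenrod's cup-$i$ products. The preprint \cite{O} treats
all closed aspherical $4$--manifolds, using a boundary built from functions of
finite energy.

The closest work, and the simplest earlier proof that we know, is due to
Avramidi, Okun and Schreve \cite{AOS}. They reduce $S$ to the octahedron by
contracting edges. They realize each contraction as a double branched cover of an
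auxiliary aspherical complex, and deduce an inequality between Betti numbers over
skew fields of characteristic $2$. This rests on the residual torsion-free
nilpotence of the commutator subgroup of $W_S$, on the Malcev--Neumann
construction, on a formula for skew field Betti numbers as infima over finite
covers, and on their agreement in characteristic $0$ with $\ell^2$--Betti numbers.

We take from \cite{AOS} the idea of contracting edges and working mod $2$, but
need none of that apparatus. Contracting $uv$ adds the single relator $uv$ to
$W_S$. It commutes with the two common neighbors of $u$ and $v$, and these
generate an infinite group in the quotient. So in a subgroup of large index $N$,
pulled back from the quotient, the conjugates of $uv$ fall into only $o(N)$
conjugacy classes. Killing them cannot lower the growth rate of
$H^1(\,\cdot\,;\Z/2)$. This is Lemma~\ref{l:kill}. The growth rate is $0$ for the
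octahedron, hence for $S$, and it bounds $\beta_1(S)$. Unlike the inequality of
\cite{AOS}, this count sees only degree $1$, but that is all the theorem requires.

The new point is that this count suffices. The ingredients have the following
sources. The same way of counting conjugates was used to construct torsion groups
of positive rank gradient by Schlage-Puchta \cite{SP} and Osin \cite{Os};
Lemma~\ref{l:kill} is a variant of estimates in \cite{BS,P}.
Lemma~\ref{l:mono} is well known (compare \cite{BLLS}), and so is
Lemma~\ref{l:luck}, whose proof is L\"uck's \cite{L1} (see also \cite{EL}). For the
reduction to the octahedron see \cite{V,AOS}. Section~\ref{s:ind} is a condensed
form of the induction in \cite{DO}. All of these are proved here. Apart from the
textbook facts of Section~\ref{s:back}, the proof of the theorem quotes only
Burnside's basis theorem, Schreier's bound on generators of a subgroup, the
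spectral theorem and elementary plane topology.

\section{Coxeter groups and $\ell^2$--homology}\label{s:back}

This section fixes notation. References are \cite{D} and \cite[Chapter 1]{L2}.

\subsection{Flag complexes}
All simplicial complexes are finite. A simplex is identified with its vertex set,
and $\emptyset$ counts as a simplex. A complex is \emph{flag} if each set of
pairwise adjacent vertices is a simplex. A subcomplex is \emph{full} if it
contains each simplex whose vertices it contains. For a vertex $v$ of a flag
complex $L$ we write $L_v$ for the link, $CL_v$ for the star, and $L-v$ for the
subcomplex spanned by the other vertices. All three are full.

A $GHS^{n-1}$ is an $(n-1)$--dimensional complex in which the link of each simplex
$\sigma$, including $\emptyset$, has the rational homology of a sphere of
dimension $n-1-|\sigma|$. Each vertex link in it is a $GHS^{n-2}$. A $GHS^{-1}$ is
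empty and a $GHS^0$ is two points. A $GHS^2$ is a closed connected surface of
Euler characteristic $2$, hence a $2$--sphere.

\subsection{The group $W_L$}\label{ss:W}
The group $W=W_L$ is generated by the vertices of the flag complex $L$, with
relations $s^2=1$ for all $s$, and $st=ts$ for adjacent $s,t$. If $A$ is full,
then $W_A$ is a retract of $W$: kill the other generators. In particular, two
nonadjacent vertices generate an infinite dihedral group $D_\infty$.

By a theorem of Tits \cite[V.4.4]{B}, $W$ acts faithfully on the lattice with
basis $\{e_t\}$ indexed by the vertices, where $se_s=-e_s$, $se_t=e_t$ for $t$
adjacent to $s$, and $se_t=e_t+2e_s$ otherwise. These matrices are the identity
mod $2$. So the kernels $W(j)$ of reduction mod $2^j$ form a decreasing sequence
of normal subgroups of $2$--power index, with trivial intersection. Thus $W$ is
residually a finite $2$--group.

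\subsection{The complex $\Sigma_L$ and its chains}
The Davis complex $\Sigma_L$ is a contractible cube complex with one
$|\sigma|$--cube for each coset $wW_\sigma$, where $\sigma$ is a simplex of $L$.
The group $W$ acts on the left, and this cube has the finite stabilizer
$wW_\sigma w^{-1}$.

Order the vertices of $L$. The edges from $w$ to $ws$, $s\in\sigma$, orient the
cube $wW_\sigma$, and replacing $w$ by $ws$ reverses the orientation. Hence the
square summable chains on the cubes of type $\sigma$ form the space
\[
H_\sigma=\{f\in\ell^2(W): f(ws)=-f(w)\text{ for all }w\in W,\ s\in\sigma\}.
\]
For $\sigma=\{s_1<\dots<s_i\}$, the boundary map on $H_\sigma$ is the sum over $j$
of $(-1)^j$ times the inclusion $H_\sigma\subset H_{\sigma-s_j}$.

For a full subcomplex $A$, let $C_i(A)$ be the direct sum of the $H_\sigma$ with
$\sigma\in A$ and $|\sigma|=i$. Note that $C_*(\emptyset)$ is $\ell^2(W)$ in
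degree $0$. For full $B\subset A$, let $\h_i(A)$ and $\h_i(A,B)$ be the reduced
homology (cycles modulo the closure of the boundaries) of $C_*(A)$ and
$C_*(A)/C_*(B)$. Their von Neumann dimensions over $W$ are $\beta_i(A)$ and
$\beta_i(A,B)$.

\subsection{Standard properties}\label{ss:std}
\begin{enumerate}
\item The numbers $\beta_i(A)$ and $\beta_i(A,B)$ do not depend on the ambient
complex $L$. Each is zero exactly when the corresponding space is zero.
\item The long sequences of pairs and triples are weakly exact: each kernel is the
closure of the preceding image.
\item (Atiyah's formula)
$\sum_i(-1)^i\beta_i(L)=\kappa(L)$, where
$\kappa(L)=\sum_{\sigma\in L}(-\frac12)^{|\sigma|}$.
\item (Poincar\'e duality) $\beta_i(S)=\beta_{n-i}(S)$ for a flag $GHS^{n-1}$ $S$.
\item (K\"unneth formula) The Hilbert tensor product of $\h_i(A)$ and $\h_j(P)$
embeds in $\h_{i+j}(A*P)$, naturally in $A$. Here $*$ denotes the join.
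\end{enumerate}

\section{Induction on vertices and on dimension}\label{s:ind}

The statement to be proved by induction is the following. It contains $\bV(n)$.

\begin{StU}
For every flag $GHS^{n-1}$ $S$ and every full subcomplex $A$,
\[
\beta_i(A)=0\ \text{ for } i>\tfrac n2\qquad\text{and}\qquad
\beta_i(S,A)=0\ \text{ for } i>\tfrac{n+1}2 .
\]
\end{StU}

Statement $\bU(0)$ is trivial, since then $S=\emptyset$.

\subsection{Deleting a vertex}
Let $v$ be a vertex of a full subcomplex $A$. As $v$ commutes with the vertices of
$A_v$, right translation by $v$ is an involution of $C_*(A_v)$. Let $\h_i^-(A_v)$
be its $(-1)$--eigenspace in $\h_i(A_v)$.

\begin{Lemma}\label{l:vertex}
There is an isomorphism $\h_{i+1}(A,A-v)\cong\h_i^-(A_v)$. Under it, the
connecting map to $\h_i(A-v)$ is, up to sign, induced by the inclusion
$A_v\subset A-v$.
\end{Lemma}

\begin{proof}
Order $v$ last. The simplices of $A$ outside $A-v$ are the $\tau\cup v$ with
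$\tau\in A_v$, and $H_{\tau\cup v}$ is the $(-1)$--eigenspace of $v$ in $H_\tau$.
The terms of the boundary map which keep $v$ agree with the boundary map of
$C_*(A_v)$. The remaining term is the inclusion $H_{\tau\cup v}\subset H_\tau$,
with sign $(-1)^{|\tau|+1}$.
\end{proof}

\subsection{Raising the dimension}

\begin{Proposition}\label{p:step}
Assume $\bU(n-1)$. If $n$ is even, then $\bU(n)$ holds. If $n=2k+1$, then $\bU(n)$
holds provided that $\beta_{k+1}(S)=0$ for every flag $GHS^{2k}$ $S$.
\end{Proposition}

\begin{proof}
Let $S$ be a flag $GHS^{n-1}$. If $B$ is full in $S$ and $v\in B$, then $B_v$ is
full in $S_v$. So $\bU(n-1)$ and Lemma~\ref{l:vertex} give $\h_i(B,B-v)=0$ for
$i>\frac{n+1}2$. Pass from $A$ to $S$ one vertex at a time. The sequences of the
triples give $\h_i(S,A)=0$ for $i>\frac{n+1}2$.

Now let $i>\frac n2$. Since $\h_{i+1}(S,A)=0$ and $\h_i(\emptyset)=0$, the maps
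\[
\h_i(A)\to\h_i(S)\to\h_i(S,\emptyset)
\]
are injective. The last space is zero unless $n=2k+1$ and $i=k+1$. In that case
the middle one is zero by hypothesis.
\end{proof}

\subsection{The weak form in odd dimensions}
This subsection is not needed for $n\le4$. Davis and Okun consider the following
statement.

\begin{StIII}
For every flag $GHS^{2k}$ $S$ and every vertex $v$, the inclusions induce an
injection $\h_k(S_v)\to\h_k(S-v)\oplus\h_k(CS_v)$.
\end{StIII}

\begin{Theorem}\label{t:weak}
If $\III(2k-1)$ holds, then $\bU(n)$, and hence $\bV(n)$, holds for all $n\le2k$.
\end{Theorem}

\begin{proof}
A pentagon $P$ has $\kappa(P)=-\frac14$, so there is a nonzero $y\in\h_1(P)$. If
$x\neq0$ lies in the kernel of the above map for $(S,v)$, then $x\otimes y\ne0$
lies in the kernel for $(S*P,v)$. Hence $\III(2l+1)$ holds for all $l<k$. By
Proposition~\ref{p:step}, it remains to deduce from $\bU(2l)$ and $\III(2l+1)$
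that $\h_{l+1}(S)=0$ for every flag $GHS^{2l}$ $S$.

Let $A$ be full in $S$ and $v\in A$. Both maps
\[
\h_l^-(A_v)\to\h_l^-(S_v)\to\h_l(S-v)
\]
are injective. For the first, $\h_{l+1}(S_v,A_v)=0$ by $\bU(2l)$. For the second,
Lemma~\ref{l:vertex} applied to $CS_v$ shows that $\h_l^-(S_v)$ maps to zero in
$\h_l(CS_v)$, so $\III(2l+1)$ applies. The composite factors through the
connecting map of $(A,A-v)$, which is therefore injective. So $\h_{l+1}(A-v)=0$
implies $\h_{l+1}(A)=0$. Start from $\emptyset$ and add the vertices of $S$ one by
one.
\end{proof}

\section{The mod $2$ gradient}

\subsection{Definition and monotonicity}
For a finitely generated group $G$, put $r(G)=\dim\operatorname{Hom}(G,\Z/2)$. Let
$\cN(G)$ be the set of normal subgroups of $2$--power index; it is closed under
finite intersections. Define
\[
\rho(G)=\inf_{\Gamma\in\cN(G)}\frac{r(\Gamma)}{[G:\Gamma]} .
\]
The next lemma says that the ratio does not increase when $\Gamma$ shrinks.

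\begin{Lemma}\label{l:mono}
If $\Lambda\subset\Gamma$ both lie in $\cN(G)$, then
$r(\Lambda)\le[\Gamma:\Lambda]\,r(\Gamma)$.
\end{Lemma}

\begin{proof}
Let $\Phi$ be generated by the squares of elements of $\Lambda$. Then
$\Lambda/\Phi\cong(\Z/2)^{r(\Lambda)}$ and $\Gamma/\Phi$ is a finite $2$--group.
By Burnside's basis theorem, $\Gamma/\Phi$ is generated by
$r(\Gamma/\Phi)\le r(\Gamma)$ elements. By Schreier's bound, its subgroup
$\Lambda/\Phi$ is generated by at most $[\Gamma:\Lambda]\,r(\Gamma)$ elements.
\end{proof}

\subsection{Killing an element with a large centralizer}

\begin{Lemma}\label{l:kill}
Let $\varphi\colon G\to G'$ be a surjection of finitely generated groups, with
$G'$ residually a finite $2$--group. Suppose that $\ker\varphi$ is the normal
closure of an element $z$ whose centralizer $Z$ has infinite image in $G'$. Then
$\rho(G)\le\rho(G')$.
\end{Lemma}

\begin{proof}
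Given $\varepsilon>0$, choose $\Gamma'\in\cN(G')$, of index $N$, with
$r(\Gamma')\le(\rho(G')+\varepsilon)N$. By Lemma~\ref{l:mono} this condition
survives shrinking $\Gamma'$. So we may assume that the image of $Z$ in
$G'/\Gamma'$ has at least $1/\varepsilon$ elements.

Put $\Gamma=\varphi^{-1}(\Gamma')$. It is normal of index $N$, and $\Gamma Z$ has
index $m\le\varepsilon N$. Write $G=\Gamma g_1Z\cup\dots\cup\Gamma g_mZ$. Every
conjugate of $z$ is then conjugate within $\Gamma$ to one of the $g_izg_i^{-1}$. A
homomorphism $\Gamma\to\Z/2$ which kills these $m$ elements therefore kills
$\ker\varphi$, and so factors through $\Gamma'$. Hence
\[
r(\Gamma)\le r(\Gamma')+m\le(\rho(G')+2\varepsilon)N .\qedhere
\]
\end{proof}

\subsection{Comparison with the first $\ell^2$--Betti number}

\begin{Lemma}\label{l:luck}
For every flag complex $L$ we have $\beta_1(L)\le\rho(W_L)$.
\end{Lemma}

\begin{proof}
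Fix $\Gamma\in\cN(W)$. Put $\Gamma_j=\Gamma\cap W(j)$ and $N_j=[W:\Gamma_j]$. For
large $j$ the normal subgroup $\Gamma_j$ meets every $W_\sigma$ trivially, so
$X_j=\Sigma_L/\Gamma_j$ is a finite complex with fundamental group $\Gamma_j$. By
Lemma~\ref{l:mono}, its first Betti number satisfies
\[
\frac{b_1(X_j)}{N_j}\le\frac{r(\Gamma_j)}{N_j}\le\frac{r(\Gamma)}{[W:\Gamma]} .
\]
It remains to see that $\beta_1(L)\le\liminf b_1(X_j)/N_j$. This is one half of
L\"uck's approximation theorem \cite{L1}, and we recall its proof.

Let $\Delta$ and $\Delta_j$ be the Laplacians
$\partial\partial^*+\partial^*\partial$ on the $1$--chains of $\Sigma_L$ and of
$X_j$. They are positive semidefinite integer matrices whose absolute row sums
have a common bound $K\ge1$. For a Borel set $E\subset[0,K]$, let $\mu(E)$ be the
von Neumann dimension of the spectral subspace of $\Delta$ for $E$, and let
$N_j\mu_j(E)$ be the number of eigenvalues of $\Delta_j$ in $E$. All these
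measures have total mass $c$, half the number of vertices of $L$.

Let $e$ run over the edges of $\Sigma_L$ at the vertex $1$. The $p$th moments of
$\mu$ and $\mu_j$ are
\[
\tfrac12\sum_e\langle\Delta^pe,e\rangle\qquad\text{and}\qquad
\tfrac12\sum_e\sum_{\gamma\in\Gamma_j}\langle\Delta^pe,\gamma e\rangle .
\]
They agree for large $j$, because $\Delta^pe$ has finite support and
$\bigcap\Gamma_j=1$. Hence $\mu_j\to\mu$ weakly.

The product of the nonzero eigenvalues of $\Delta_j$ is, up to sign, a coefficient
of its characteristic polynomial, so it is at least $1$. For $0<\varepsilon<1$
this gives $1\le\varepsilon^{\mu_j((0,\varepsilon))}K^c$. As $[0,\varepsilon)$ is
open in $[0,K]$,
\[
\beta_1(L)=\mu(\{0\})\le\liminf_j\mu_j([0,\varepsilon))
\le\liminf_j\frac{b_1(X_j)}{N_j}+\frac{c\log K}{\log(1/\varepsilon)} .
\]
Let $\varepsilon\to0$.
\end{proof}

\section{Flag triangulations of the $2$--sphere}

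Throughout this section $S$ is a flag $2$--sphere. A $4$--circuit is
\emph{chordless} if neither pair of opposite vertices is adjacent.

\subsection{Contracting an edge}

\begin{Lemma}\label{l:oct}
If every edge of $S$ lies in a chordless $4$--circuit, then $S$ is the octahedron.
\end{Lemma}

\begin{proof}
Among the disks in $S$ bounded by chordless $4$--circuits, choose one, $D$, with
the fewest triangles. Let $abcd$ be its boundary and $abx$ its triangle on $ab$.
Since $abcd$ has no chord, $x$ is interior to $D$, and any edge with both ends in
$D$ lies in $D$.

Let $xayt$ be a chordless $4$--circuit through the edge $xa$. It does not lie in
$D$, for it would bound a smaller disk. The neighbors $a,t$ of $x$ lie in $D$, so
$y\notin D$. Then $t$, being adjacent to $y$, lies on $\partial D$. It is distinct
from $a$ and not adjacent to $a$, so $t=c$. In the same way the edge $xb$ lies in
a circuit $xby'd$ with $y'\notin D$.

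The paths $ayc$ and $by'd$ lie in the disk complementary to $D$, and their ends
alternate on its boundary. So they meet, and $y=y'$. Thus $x$ and $y$ are both
adjacent to $a,b,c,d$. Being flag, $S$ contains the suspension of $abcd$. This is
a $2$--sphere, so it is all of $S$.
\end{proof}

Let $uv$ be an edge of $S$, lying in the triangles $uva$ and $uvb$. Since $S$ is
flag, $a$ and $b$ are the only common neighbors of $u$ and $v$, and they are not
adjacent. So the union of the stars of $u$ and $v$ is a disk with interior
vertices $u,v$. Replace it by the cone on its boundary, with apex $w$. The result
is a triangulated $2$--sphere $S/uv$, whose graph comes from that of $S$ by
identifying $u$ and $v$. In it, $a$ and $b$ are still not adjacent.

\begin{Lemma}\label{l:contract}
If $uv$ lies in no chordless $4$--circuit, then $S/uv$ is flag.
\end{Lemma}

\begin{proof}
A $3$--circuit avoiding $w$ bounds a triangle of $S$, which survives. Given a
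$3$--circuit $wpq$, one of $u,v$ is adjacent to both $p$ and $q$; otherwise
$u,v,p,q$ would span a chordless $4$--circuit. So $upq$ or $vpq$ is a triangle of
$S$, and $wpq$ is a triangle of $S/uv$. Finally, four pairwise adjacent vertices
would now span the boundary of a tetrahedron, which would be all of $S/uv$. This
is impossible, as $a$ and $b$ are not adjacent.
\end{proof}

\subsection{The gradient vanishes}

\begin{Theorem}\label{t:two}
For every flag $2$--sphere $S$ we have $\rho(W_S)=0$, and hence $\beta_1(S)=0$.
\end{Theorem}

\begin{proof}
Use induction on the number of vertices. If $S$ is the octahedron, then
$W_S=(D_\infty)^3$. Its translation subgroups $(2^j\Z)^3$ are normal of index
$2^{3j+3}$ and have $r=3$, so $\rho(W_S)=0$.

Otherwise Lemmas~\ref{l:oct} and~\ref{l:contract} provide an edge $uv$ with $S/uv$
flag. The presentations show that $W_{S/uv}$ is the quotient of $W_S$ by the
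normal closure of the element $uv$. This element commutes with $a$ and $b$, which
generate an infinite dihedral subgroup of $W_{S/uv}$. By Lemma~\ref{l:kill},
$\rho(W_S)\le\rho(W_{S/uv})=0$. Lemma~\ref{l:luck} now gives $\beta_1(S)=0$.
\end{proof}

\section{The theorem and its consequences}

\subsection{Dimensions at most $4$}

\begin{Theorem}\label{t:main}
For $n\le4$, statement $\bU(n)$ holds, and every flag $GHS^{n-1}$ $S$ has
$\beta_i(S)=0$ for $i\ne\frac n2$.
\end{Theorem}

\begin{proof}
By Proposition~\ref{p:step}, we need only check that $\beta_1(S)=0$ when $n=1$ and
that $\beta_2(S)=0$ when $n=3$. In the first case $\Sigma_S$ is a line, which
carries no nonzero square summable $1$--cycle. In the second,
$\beta_2(S)=\beta_1(S)=0$ by Poincar\'e duality and Theorem~\ref{t:two}. The last
assertion follows from $\bU(n)$ with $A=S$ and Poincar\'e duality.
\end{proof}

\subsection{Euler characteristics}

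\begin{Corollary}\label{c:CD}
Every flag $GHS^3$ $S$ has $\kappa(S)\ge0$. Every closed $4$--manifold $M$ with a
nonpositively curved cubical structure has $\chi(M)\ge0$.
\end{Corollary}

\begin{proof}
By Atiyah's formula and Theorem~\ref{t:main}, $\kappa(S)=\beta_2(S)$. Sharing each
cube of $M$ equally among its corners shows that $\chi(M)$ is the sum of $\kappa$
over the vertex links. Each link is a $GHS^3$, and it is flag by Gromov's
criterion for nonpositive curvature (see \cite{CD}).
\end{proof}

\subsection{The inequality without Hilbert spaces}
Corollary~\ref{c:CD} can also be reached directly from the equality $\rho(W_S)=0$
for $2$--spheres. The extra step is a familiar estimate for amalgams (compare
\cite{AJN}).

\begin{Proposition}\label{p:high}
If $S$ is a flag $GHS^{n-1}$ with $n\ge3$, then $\rho(W_S)=0$.
\end{Proposition}

\begin{proof}
Let $A,B$ be full subcomplexes with $\rho(W_A)=\rho(W_B)=0$ and $W_{A\cap B}$
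infinite. We claim that the group $G$ generated by $W_A$ and $W_B$ has
$\rho(G)=0$. Let $\Gamma\in\cN(G)$ have index $N$. Write
$\Gamma_A=\Gamma\cap W_A$ and $N_A=[W_A:\Gamma_A]$, and likewise for $B$ and
$A\cap B$. By Bass--Serre theory \cite{Se}, the preimage of $\Gamma$ in
$W_A*_{W_{A\cap B}}W_B$ is the fundamental group of a graph of groups with $N/N_A$
vertex groups $\Gamma_A$, $N/N_B$ vertex groups $\Gamma_B$, and $N/N_{A\cap B}$
edges. It is generated by the vertex groups and at most one element per edge, so
\[
\frac{r(\Gamma)}N\le\frac{r(\Gamma_A)}{N_A}+\frac{r(\Gamma_B)}{N_B}
+\frac1{N_{A\cap B}} .
\]
The groups $W_A$, $W_B$ and $W_{A\cap B}$ are retracts of $G$. So $\Gamma$ can be
chosen to meet each of them inside any prescribed normal subgroup of $2$--power
index. By Lemma~\ref{l:mono} and \ref{ss:W}, all three terms can then be made
arbitrarily small. This proves the claim.

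Now use induction on $n$, starting from Theorem~\ref{t:two}, and let $n\ge4$.
Lemma~\ref{l:kill} with $z=v$ gives $\rho(W_{CS_v})\le\rho(W_{S_v})=0$ for each
vertex $v$. The stars of two adjacent vertices share the link of an edge. This
link is a flag complex which is not a simplex, so its group is infinite. Since $S$
is connected, the claim lets us add the stars one at a time.
\end{proof}

Let $S$ be a flag $GHS^3$, and let $\Gamma\in\cN(W_S)$ be small enough to act
freely on $\Sigma_S$ and preserve orientation. Then $X=\Sigma_S/\Gamma$ is a
closed oriented rational homology $4$--manifold. Counting cubes and using ordinary
Poincar\'e duality,
\[
[W_S:\Gamma]\,\kappa(S)=\chi(X)=2-2b_1(X)+b_2(X)\ge-2r(\Gamma).
\]
By Lemma~\ref{l:mono}, such subgroups suffice to compute $\rho(W_S)$. Hence
$\kappa(S)\ge-2\rho(W_S)=0$.

Together with Lemma~\ref{l:luck} and duality, Proposition~\ref{p:high} also
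recovers \cite[Theorem 11.3.2]{DO}: $\beta_1(S)=\beta_{n-1}(S)=0$ for every flag
$GHS^{n-1}$ with $n\ge3$.

\begin{thebibliography}{BLLS}

\bibitem[AJN]{AJN} M.~Ab\'ert, A.~Jaikin-Zapirain, N.~Nikolov,
\emph{The rank gradient from a combinatorial viewpoint},
Groups Geom. Dyn. 5 (2011), 213--230.

\bibitem[Ag]{Ag} I.~Agol, \emph{Criteria for virtual fibering},
J. Topol. 1 (2008), 269--284.

\bibitem[AOS]{AOS} G.~Avramidi, B.~Okun, K.~Schreve,
\emph{Reflections on branched covers}, arXiv:2610.02723.

\bibitem[BS]{BS} Y.~Barnea, J.-C.~Schlage-Puchta,
\emph{On $p$-deficiency in groups}, arXiv:1106.3255.

\bibitem[BLLS]{BLLS} N.~Bergeron, P.~Linnell, W.~L\"uck, R.~Sauer,
\emph{On the growth of Betti numbers in $p$-adic analytic towers},
Groups Geom. Dyn. 8 (2014), 311--329.

\bibitem[B]{B} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres 4--6,
Hermann, 1968.

\bibitem[CD]{CD} R.~Charney, M.~Davis,
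\emph{The Euler characteristic of a nonpositively curved, piecewise Euclidean
manifold}, Pacific J. Math. 171 (1995), 117--137.

\bibitem[Ch]{Ch} S.~Choi, \emph{Singer vanishing and Gal's conjecture},
arXiv:2612.19833.

\bibitem[D]{D} M.~W.~Davis, \emph{The geometry and topology of Coxeter groups},
Princeton University Press, 2008.

\bibitem[DO]{DO} M.~W.~Davis, B.~Okun,
\emph{Vanishing theorems and conjectures for the $\ell^2$--homology of
right-angled Coxeter groups}, Geom. Topol. 5 (2001), 7--74.

\bibitem[EL]{EL} M.~Ershov, W.~L\"uck,
\emph{The first $L^2$-Betti number and approximation in arbitrary
characteristic}, arXiv:1206.0474.

\bibitem[LL]{LL} J.~Lott, W.~L\"uck,
\emph{$L^2$-topological invariants of $3$-manifolds},
Invent. Math. 120 (1995), 15--60.

\bibitem[L1]{L1} W.~L\"uck,
\emph{Approximating $L^2$-invariants by their finite-dimensional analogues},
Geom. Funct. Anal. 4 (1994), 455--481.

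\bibitem[L2]{L2} W.~L\"uck,
\emph{$L^2$-invariants: theory and applications to geometry and $K$-theory},
Springer, 2002.

\bibitem[O]{O} OpenAI, \emph{The Singer conjecture in dimension four},
preprint (September 2026), \texttt{github.com/openai/math}.

\bibitem[Os]{Os} D.~Osin, \emph{Rank gradient of torsion groups},
Bull. Lond. Math. Soc. 43 (2011), 10--16.

\bibitem[P]{P} N.~Pappas, \emph{Arbitrary $p$-gradient values}, arXiv:1207.4650.

\bibitem[SP]{SP} J.-C.~Schlage-Puchta,
\emph{A $p$-group with positive rank gradient}, arXiv:1105.1631.

\bibitem[Se]{Se} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem[V]{V} V.~Volodin,
\emph{Combinatorics of flag simplicial $3$-polytopes}, arXiv:1212.4696.

\end{thebibliography}

\end{document}
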